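\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\dD}{\mathcal{D}}
\newcommand{\eE}{\mathcal{E}}
\newcommand{\fF}{\mathcal{F}}
\newcommand{\hH}{\mathcal{H}}
\newcommand{\nN}{\mathcal{N}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\pP}{\mathcal{P}}
\newcommand{\qQ}{\mathcal{Q}}
\newcommand{\rR}{\mathcal{R}}
\newcommand{\tT}{\mathcal{T}}
\newcommand{\zZ}{\mathcal{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\hHom}{\mathop{\mathcal{H}\mathrm{om}}\nolimits}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\at}{at}
\DeclareMathOperator{\ks}{ks}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sym}{Sym}

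\newtheorem{LEM}{Lemma}[section]
\newtheorem{THM}[LEM]{Theorem}
\newtheorem{PROP}[LEM]{Proposition}
\newtheorem{COR}[LEM]{Corollary}
\theoremstyle{definition}
\newtheorem{EXM}[LEM]{Example}
\newtheorem{DEF}[LEM]{Definition}

\begin{document}

\title{Derived embeddings of codimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ and $Y$ be smooth projective complex varieties with $\dim X=\dim Y+1$. To a fully faithful functor $\dD^b(Y)\to\dD^b(X)$ we attach a quadratic map $H^0(X,\omega_X^{-1})\to H^0(Y,\omega_Y^{-2})$, its discriminant. We prove that it takes every anticanonical divisor with canonical singularities to the branch divisor of a Calabi--Yau double cover of $Y$ with canonical singularities. We deduce that a weak Fano manifold whose derived category contains that of a non-uniruled $n$-fold has dimension at least $n+2$, provided its anticanonical system is base point free. For $n\le 3$ no assumption on the anticanonical system is needed. This extends the Hodge-theoretic lower bound for the dimension of a Fano host to varieties of geometric genus zero.
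\end{abstract}

\maketitle
\tableofcontents

\section*{\textbf{Introduction}}

This paper studies fully faithful functors $\Phi\colon\dD^b(Y)\to\dD^b(X)$ between the bounded derived categories of smooth projective complex varieties. We call $X$ a \emph{host} of $Y$, and we call $\dim X-\dim Y$ the \emph{codimension} of $\Phi$. Our aim is to show that, in codimension one, anticanonical divisors on the host control the canonical class of $Y$.

A.~Bondal asked whether every $Y$ has a Fano host. Y.-H.~Kiem, I.-K.~Kim, H.~Lee and K.-S.~Lee \cite{KKLL} constructed such hosts for complete intersections, and introduced the \emph{Fano dimension} of $Y$, the least dimension of a Fano host. They bounded it from below by means of Hochschild homology. A fully faithful functor gives the inequalities
\begin{equation}\label{eq_HH}
\sum_{p-q=i}h^{p,q}(Y)\ \le\ \sum_{p-q=i}h^{p,q}(X),\qquad i\in\mathbb Z,
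\end{equation}
see \cite{Kuz1}. Hence a Fano host of an $n$-fold with $H^0(Y,\omega_Y)\neq0$ has dimension at least $n+2$. Codimension two is also the threshold in A.~Kuznetsov's approach to rationality \cite{Kuz2}, as it is the first codimension in which blow-ups produce semi-orthogonal components.

One would like to have the same bound for every $Y$ which is not uniruled. However, (\ref{eq_HH}) does not see pluricanonical forms. The Barlow surface, for instance, is of general type, but has the Hodge numbers and the integral cohomology of a rational surface. Moreover, the bound is false for hosts quite close to Fano manifolds. S.~Hosono and H.~Takagi \cite{HT} embedded the derived category of an Enriques surface into that of a unirational threefold, and root constructions give Fano \emph{orbifold} hosts of codimension one for some varieties of general type.

We obtain the bound from a structure theorem for functors of codimension one. The model is the pull-back to a $\PP^1$-bundle $X\to Y$. An anticanonical section of $X$ is then a family of binary quadratic forms, and its discriminant is a section of $\omega_Y^{-2}$. We show that an arbitrary $\Phi$ of codimension one has a \emph{discriminant}
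$$
\Delta\in\Sym^2H^0(X,\omega_X^{-1})^*\otimes H^0(Y,\omega_Y^{-2}),
$$
although no map from $X$ to $Y$ is given (Proposition \ref{prop_discr}). Our main result, Theorem \ref{thm_cover}, says that \emph{if the divisor of $s\in H^0(X,\omega_X^{-1})$ has canonical singularities, then $\Delta(s)\ne0$, and the double cover $w^2=\Delta(s)$ of $Y$ has trivial canonical bundle and canonical singularities}. In particular, $Y$ is uniruled unless $\omega_Y^2\simeq\oO_Y$. No positivity of $-K_X$ is assumed here.

If $\omega_Y^2\simeq\oO_Y$, the discriminant is an ordinary quadratic form, and we use the geometry of the corresponding quadric to exclude this case (Theorem \ref{thm_bound}). The outcome is Corollary \ref{cor_Fano}: \emph{if a weak Fano manifold $X$ is a host of a non-uniruled variety $Y$ of positive dimension, and either $|-K_X|$ is base point free or $\dim X\le4$, then}
$$
\dim X\ \ge\ \dim Y+2.
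$$
So no non-uniruled surface has a weak Fano host of dimension less than four, and no non-uniruled threefold has one of dimension less than five. We also show that a surface with a three-dimensional weak Fano host is rational (Corollary \ref{cor_surface}).

We do not prove the bound for all Fano manifolds of dimension five or more. The argument needs an anticanonical divisor with canonical singularities, and we know of no general existence theorem for such divisors in those dimensions.

A few words on the method are in order. For an equivalence, Y.~Kawamata \cite{Kaw2} compared the two canonical classes on the support of the kernel, using that equivalences commute with Serre functors. For a fully faithful functor only a morphism between the two twists of the kernel remains, and its degree is the codimension. In codimension one, we show that it is the coboundary of an endomorphism $j$ of the kernel restricted to the anticanonical divisor, with $j^2=\Delta(s)$. This fits with the fact that restriction to an anticanonical divisor is a spherical functor, cf.~\cite{Add}. The main point is that $j$ is not nilpotent. To see it, we express a volume form on $Y$ as the trace of $j$ against a power of the Atiyah class, and we use the standard $t$-structure to show that such traces vanish on nilpotent endomorphisms. The construction of forms from families goes back to D.~Mumford \cite{Mum}; for its version with Atiyah classes see \cite{KuzMar}. We start with this general material.

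\smallskip
\textbf{Conventions.} We work over $\CC$. Functors between derived categories are exact and $\CC$-linear, and pull-backs, push-forwards, tensor products and $\hHom$ are derived. A smooth projective $X$ is \emph{weak Fano} if $-K_X$ is nef and big. A divisor with canonical singularities is normal, but we allow it to be disconnected. A divisor in a smooth variety is Gorenstein, so it has canonical singularities if and only if it has rational singularities \cite[Corollary 5.24]{KM}.

\section{\textbf{Traces and $t$-structures}}

\subsection{Traces on triangulated categories}

\begin{DEF}
Let $\tT$ be a triangulated category, $A$ an abelian group and $e$ an integer. A \emph{trace of degree $e$} is a collection of homomorphisms $t_M\colon\Hom(M,M[e])\to A$, for $M\in\tT$, such that
$$
t_M(v[e]\circ u)=t_N(u\circ v)
$$
for all $u\colon M\to N[e]$ and $v\colon N\to M$.
\end{DEF}

We do not require additivity in exact triangles.

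\begin{PROP}\label{prop_trace}
Let $\tT$ have a bounded $t$-structure, let $t$ be a trace of degree $e$ on $\tT$, and let $f\colon M\to M[e]$ be a morphism. Then $t_M(f)=0$ in each of the following cases:
\begin{itemize}
\item[(i)] $e<0$,
\item[(ii)] $e=0$ and $f$ is nilpotent.
\end{itemize}
\end{PROP}

\begin{proof}
Both statements are clear for $M=0$.

(i) We use induction on the number of non-zero cohomology objects of $M$. Let $a$ be minimal with $H^a(M)\ne0$. As $M[e]\in\tT^{\ge a+1}$, we have $f=u\circ v$, where $v\colon M\to N:=\tau_{\ge a+1}M$ is the truncation and $u\colon N\to M[e]$. Then $t_M(f)=t_N(v[e]\circ u)=0$.

(ii) We prove the statement for every $f$ such that all $H^i(f)$ are nilpotent. Let $\nu_i(f)$ be the least $k\ge0$ with $H^i(f)^k=0$. We use induction on $\sum_i\nu_i(f)$, which vanishes only for $M=0$.

Let $b$ be maximal with $H^b(M)\neq0$ and let $I\subset H^b(M)$ be the image of $H^b(f)$. Consider an exact triangle
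$$
N\xrightarrow{v}M\xrightarrow{r}(H^b(M)/I)[-b]\to N[1].
$$
Since $M\in\tT^{\le b}$, the morphism $r\circ f$ is determined by its effect on $H^b$, hence it is zero. Thus $f=v\circ u$ for some $u\colon M\to N$. Put $f'=u\circ v$, so that $t_M(f)=t_N(f')$ and $v\circ f'=f\circ v$. The map $H^i(v)$ is an isomorphism for $i\ne b$, and it is the inclusion of $I$ for $i=b$. Therefore $\nu_i(f')=\nu_i(f)$ for $i\ne b$, while $\nu_b(f')=\nu_b(f)-1$. By induction, $t_N(f')=0$.
\end{proof}

\subsection{The differential form of an endomorphism}\label{ssec_forms}

We refer to \cite{BF} for Atiyah classes and traces of perfect complexes. Let $W$ be a smooth quasi-projective variety, possibly disconnected. Every $M\in\dD^b(W)$ is perfect, and the powers
$$
\at(M)^n\colon M\to M\otimes\Omega^n_W[n]
$$
of its Atiyah class commute with morphisms in $\dD^b(W)$. Together with the cyclicity of the usual trace, this shows that
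\begin{equation}\label{eq_atiyah_trace}
t_M(f):=\tr\bigl(f\circ\at(M)^n\bigr)\in H^{n+e}(W,\Omega_W^n)
\end{equation}
is a trace of degree $e$ on $\dD^b(W)$. We have $t_M(\Id)=\pm n!\,\ch_n(M)$. Here and below, $\pm$ stands for a sign which depends only on the degrees involved.

Now let $W=U\times T$, where $U$ has dimension $n$ and $T$ is projective, and fix a linear map $\lambda\colon H^{n+e}(T,\oO_T)\to\CC$. For $f\colon M\to M[e]$, define the $n$-form $\eta(M,f)$ on $U$ as the image of $t_M(f)$ under
\begin{align*}
H^{n+e}(W,\Omega^n_W)\to H^{n+e}(W,\omega_U\boxtimes\oO_T)&\to H^0(U,\omega_U)\otimes H^{n+e}(T,\oO_T)\\
&\xrightarrow{\lambda}H^0(U,\omega_U).
\end{align*}
For a closed point $u\in U$, denote by $M_u$ and $f_u$ the restrictions to $\{u\}\times T$. The $\Omega^1_U$-component of $\at(M)$ restricts to the Kodaira--Spencer map $\ks\colon T_uU\to\Ext^1_T(M_u,M_u)$. Hence, for $v_1,\dots,v_n\in T_uU$,
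\begin{equation}\label{eq_eta}
\eta(M,f)(v_1,\dots,v_n)=\pm\sum_{\sigma\in S_n}\sgn(\sigma)\,\lambda\tr\bigl(f_u\ks(v_{\sigma(1)})\cdots\ks(v_{\sigma(n)})\bigr).
\end{equation}

\begin{COR}\label{cor_eta}
If $e<0$, or if $e=0$ and $f$ is nilpotent, then $\eta(M,f)=0$. If $e=0$ and $f^2=\Id$, then $\eta(M,f)$ extends to a regular form on any smooth projective compactification $\overline U$ of $U$.
\end{COR}

\begin{proof}
The first statement is Proposition \ref{prop_trace} for the trace (\ref{eq_atiyah_trace}) and the standard $t$-structure.

Let $f^2=\Id$. As $\dD^b(W)$ is idempotent complete, $M=M_+\oplus M_-$, where $f$ acts by $\pm1$ on $M_\pm$. Then
\begin{equation}\label{eq_involution}
t_M(f)=\pm n!\,\bigl(\ch_n(M_+)-\ch_n(M_-)\bigr).
\end{equation}
The restriction $K_0(\overline U\times T)\to K_0(U\times T)$ is surjective, so this class extends to $\overline U\times T$. Its image in $H^0(\overline U,\omega_{\overline U})$ extends $\eta(M,f)$.
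\end{proof}

\section{\textbf{The discrepancy class of a fully faithful functor}}

From now on $X$ and $Y$ are smooth connected projective varieties with
$$
\dim Y=n\ge1,\qquad \dim X=n+c,
$$
and $\Phi\colon\dD^b(Y)\to\dD^b(X)$ is fully faithful. By \cite{Orl2}, $\Phi$ is the Fourier--Mukai functor with a kernel $\pP\in\dD^b(Y\times X)$. We denote by $p\colon Y\times X\to Y$ the projection and by $\int_X\colon H^{n+c}(X,\omega_X)\xrightarrow{\simeq}\CC$ the trace map.

\subsection{The class $\iota$}

For a closed point $y\in Y$, put $P_y=\Phi(\oO_y)$ and
$$
E_y=\Ext^*_X(P_y,P_y),\qquad F_y=\Ext^*_X(P_y,P_y\otimes\omega_X).
$$
The Kodaira--Spencer map $T_yY=\Ext^1_Y(\oO_y,\oO_y)\to E^1_y$ of $\pP$ is, up to sign, the map induced by $\Phi$, see \cite[Lemma 4.4]{Br}. As $\Phi$ is fully faithful, it extends to an isomorphism of graded algebras
$$
\Lambda^*T_yY\xrightarrow{\simeq}E_y.
$$
We identify these two algebras. In particular, an element $\theta$ of the fibre $\omega_Y|_y$ is a linear form on $E_y^n$. Consider also the complexes on $Y$
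$$
\eE=p_*\hHom(\pP,\pP),\qquad\fF=p_*\hHom(\pP,\pP\otimes\omega_X).
$$

\begin{LEM}\label{lem_iota}
The sheaves $\hH^i(\eE)$ and $\hH^i(\fF)$ are locally free, with fibres $E^i_y$ and $F^i_y$. Moreover,
\begin{itemize}
\item[(i)] $\hH^0(\eE)=\oO_Y$, $\hH^i(\eE)=0$ for $i<0$, and $\hH^i(\fF)=0$ for $i<c$;
\item[(ii)] there is an isomorphism $\iota\colon\omega_Y\to\hH^c(\fF)$ such that
\begin{equation}\label{eq_iota}
\int_X\tr\bigl(\iota(\theta)\,\alpha\bigr)=\theta(\alpha)\qquad\text{for }\theta\in\omega_Y|_y,\ \alpha\in E^n_y;
\end{equation}
\item[(iii)] for $\theta\ne0$, the right $E_y$-module $F_y$ is freely generated by $\iota(\theta)$.
\end{itemize}
\end{LEM}

\begin{proof}
By Serre duality, the pairing $(\beta,\alpha)\mapsto\int_X\tr(\beta\alpha)$ between $F^i_y$ and $E_y^{n+c-i}$ is perfect. So the dimensions of $E^i_y$ and $F^i_y$ do not depend on $y$. These spaces are the cohomology of the derived fibres of the perfect complexes $\eE$ and $\fF$. As $Y$ is reduced, the cohomology sheaves are locally free and commute with base change. This also gives (i).

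The Kodaira--Spencer map, composition and trace define a morphism $\hH^c(\fF)\otimes\Lambda^nT_Y\to\oO_Y$. It is a perfect pairing on every fibre, which proves (ii).

For a non-zero $\alpha\in E_y^i$ there is $\alpha'\in E_y^{n-i}$ with $\theta(\alpha\alpha')\ne0$. By (\ref{eq_iota}), $\iota(\theta)\alpha\ne0$. Since $\dim F_y=\dim E_y$, (iii) follows.
\end{proof}

We call $\iota$ the \emph{discrepancy class} of $\Phi$. It is a pointwise form of the canonical morphism between the left and right adjoints of a functor, see \cite[Appendix A]{BodBon}, for the functor right adjoint to $\Phi$. When $\Phi$ is the pull-back along a birational morphism, that canonical morphism is multiplication by the equation of the discrepancy divisor.

\subsection{Restriction to an anticanonical divisor}\label{ssec_restr}

Put $V=H^0(X,\omega_X^{-1})$. For a non-zero $s\in V$, let $D=D_s$ be its divisor. Denote by $\qQ_s$ the restriction of $\pP$ to $Y\times D$, and by $Q_y$ the restriction of $P_y$ to $D$. The sequence
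\begin{equation}\label{eq_D}
0\to\omega_X\xrightarrow{s}\oO_X\to\oO_D\to0,
\end{equation}
tensored with $\hHom(P_y,P_y)$, yields a long exact sequence
\begin{equation}\label{eq_les}
\dots\to F^i_y\xrightarrow{s}E^i_y\to\Ext^i_D(Q_y,Q_y)\xrightarrow{\partial}F_y^{i+1}\to\dots
\end{equation}

Assume that $D$ has canonical singularities and let $\mu\colon\wh D\to D$ be a projective resolution. Then $\mu_*\oO_{\wh D}\simeq\oO_D$. Hence $\mu^*$ is fully faithful on perfect complexes, and we can define
$$
\lambda\colon H^{n+c-1}(\wh D,\oO_{\wh D})\simeq H^{n+c-1}(D,\oO_D)\xrightarrow{\partial}H^{n+c}(X,\omega_X)\xrightarrow{\int_X}\CC.
$$
We apply Subsection \ref{ssec_forms} with $T=\wh D$, $e=c-1$ and this $\lambda$. For a quasi-projective $U$ which is \'etale over $Y$, we write $\qQ_U$ and $\wh\qQ_U$ for the pull-backs of $\qQ_s$ to $U\times D$ and to $U\times\wh D$.

\begin{PROP}\label{prop_volume}
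Assume that $D$ has canonical singularities. Let $\theta\in H^0(U,\omega_U)$, and let $f\colon\qQ_U\to\qQ_U[c-1]$ satisfy $\partial(f_u)=\iota(\theta_u)$ for all closed points $u\in U$. Then
$$
\eta(\wh\qQ_U,\mu^*f)=\pm n!\,\theta.
$$
\end{PROP}

\begin{proof}
Let $u$ lie over $y$. Take $v_1,\dots,v_n\in T_uU=T_yY$ and put $\alpha=v_1\wedge\dots\wedge v_n\in E^n_y$. The Kodaira--Spencer classes of $\wh\qQ_U$ are pulled back from those of $\pP$, so they anticommute. Traces commute with pull-back. Therefore (\ref{eq_eta}) gives
$$
\eta(\wh\qQ_U,\mu^*f)(v_1,\dots,v_n)=\pm n!\int_X\partial\tr(f_u\cdot\alpha|_D).
$$
We have $\Ext^*_D(Q_y,Q_y)=H^*(X,\hHom(P_y,P_y)\otimes\oO_D)$. The map $\partial$ is induced by the morphism $\oO_D\to\omega_X[1]$ on the second tensor factor, while the trace and the composition with $\alpha$ act on the first one. Thus they commute up to sign, and
$$
\int_X\partial\tr(f_u\cdot\alpha|_D)=\pm\int_X\tr\bigl(\iota(\theta_u)\,\alpha\bigr)=\pm\theta_u(\alpha),
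$$
by (\ref{eq_iota}).
\end{proof}

We record what this gives for $c\le0$, as we shall need it in Section \ref{sec_hosts}. The inequality $c\ge0$ is known to hold without any assumption on $X$, see \cite{Ol}.

\begin{COR}\label{cor_c0}
Assume that $X$ has an anticanonical divisor with canonical singularities and that $c\le0$. Then $c=0$ and $H^0(Y,\omega_Y^{-1})\ne0$.
\end{COR}

\begin{proof}
Suppose that $s\circ\iota\colon\omega_Y\to\hH^c(\eE)$ is zero. Choose a non-empty affine open $U\subset Y$ and a non-zero $\theta\in H^0(U,\omega_U)$. By the triangle $\fF\xrightarrow{s}\eE\to p_*\hHom(\qQ_s,\qQ_s)$, the section $\iota(\theta)$ is the coboundary of a morphism $f\colon\qQ_U\to\qQ_U[c-1]$. As $c-1<0$, Corollary \ref{cor_eta} contradicts Proposition \ref{prop_volume}. Hence $s\circ\iota\neq0$, and we conclude by Lemma \ref{lem_iota}(i).
\end{proof}

\section{\textbf{The discriminant of a functor of codimension one}}

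In this section we assume that $c=1$ and $V\ne0$.

\subsection{A quadratic algebra on $Y$}

Let $S=\PP(V)$ be the space of lines in $V$ and let $\zZ\subset S\times X$ be the universal anticanonical divisor. It is flat over $S$ and its ideal sheaf is $\oO_S(-1)\boxtimes\omega_X$. Denote by $\qQ$ the pull-back of $\pP$ to $Y\times\zZ$ and by $\pi\colon Y\times\zZ\to Y\times S$ the projection. Put $\nN=\omega_Y\boxtimes\oO_S(-1)$.

\begin{PROP}\label{prop_discr}
There exist a morphism $j\colon\qQ\otimes\pi^*\nN\to\qQ$ and a section
$$
\Delta\in H^0(Y\times S,\nN^{-2})=\Sym^2V^*\otimes H^0(Y,\omega_Y^{-2})
$$
such that $j^2=\Delta\cdot\Id$. For every non-zero $s\in V$, the restriction $j_s\colon\qQ_s\otimes\omega_Y\to\qQ_s$ of $j$ satisfies
\begin{equation}\label{eq_j}
j_s^2=\Delta(s)\cdot\Id,\qquad\partial\bigl(j_s(\theta)\bigr)=\iota(\theta)\quad\text{for all }\theta\in\omega_Y|_y.
\end{equation}
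\end{PROP}

We call $\Delta$ the \emph{discriminant} of $\Phi$. The proof rests on the following lemma, which uses that the degree of $\iota$ is odd.

\begin{LEM}\label{lem_s_zero}
For all $s\in V$ and $y\in Y$, the map $s\colon F_y\to E_y$ is zero.
\end{LEM}

\begin{proof}
Fix $\theta\ne0$, and put $\beta=\iota(\theta)\in F^1_y$ and $v=s\beta\in E^1_y$. The element $s$ is central, of cohomological degree zero, in the algebra $\bigoplus_{m\in\mathbb Z}\Ext^*_X(P_y,P_y\otimes\omega_X^m)$. Hence $\beta v=s\beta^2=v\beta$.

Take $\alpha\in E_y^{n-1}$. The trace is graded cyclic and $\beta\alpha$ has degree $n$, while $\alpha v=(-1)^{n-1}v\alpha$. Therefore
\begin{align*}
\theta(v\alpha)=\int_X\tr(\beta v\alpha)=\int_X\tr(v\beta\alpha)&=(-1)^n\int_X\tr(\beta\alpha v)\\
&=-\int_X\tr(\beta v\alpha)=-\theta(v\alpha).
\end{align*}
So $v\alpha=0$ for all $\alpha\in\Lambda^{n-1}T_yY$, which means that $v=0$. As the map $s$ is right $E_y$-linear and $\beta$ generates $F_y$, the statement follows.
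\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_discr}]
We have an exact triangle on $Y\times S$
$$
\fF\boxtimes\oO_S(-1)\to\eE\boxtimes\oO_S\to\pi_*\hHom(\qQ,\qQ)\to\fF\boxtimes\oO_S(-1)[1].
$$
The cohomology sheaves of the first two terms are locally free. By Lemma \ref{lem_s_zero}, the maps between them vanish on all fibres, hence they vanish. It follows from Lemma \ref{lem_iota} that $\pi_*\hHom(\qQ,\qQ)$ has no cohomology in negative degrees, and that its zeroth cohomology $\rR$ fits into an exact sequence
$$
0\to\oO_{Y\times S}\to\rR\xrightarrow{\partial}\nN\to0,
$$
where we identify $\hH^1(\fF)$ with $\omega_Y$ via $\iota$. Thus $\rR$ is an $\oO_{Y\times S}$-algebra, locally free of rank two.

The kernel of the trace $\rR\to\oO_{Y\times S}$ of the regular representation is a complement to $\oO_{Y\times S}$. So $\partial$ identifies it with $\nN$. By the Cayley--Hamilton theorem, the square of a traceless local section of $\rR$ is a scalar. This defines $\Delta\colon\nN^{2}\to\oO_{Y\times S}$.

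Since there is no cohomology in negative degrees, $\Hom(\qQ\otimes\pi^*\mathcal L,\qQ)=\Hom(\mathcal L,\rR)$ for every line bundle $\mathcal L$ on $Y\times S$, compatibly with products. Let $j$ correspond to the inclusion $\nN\to\rR$. Then $j^2=\Delta\cdot\Id$. A non-zero $s$ trivialises the fibre of $\oO_S(-1)$ at $[s]$, and restriction to this point gives (\ref{eq_j}).
\end{proof}

\begin{EXM}
Let $X=Y\times\PP^1$ and let $\Phi$ be the pull-back. Then $s=s_0x_0^2+s_1x_0x_1+s_2x_1^2$ with $s_i\in H^0(Y,\omega_Y^{-1})$. The restriction of $\rR$ to $Y\times\{[s]\}$ is the direct image of $\oO_{D_s}$, and $\Delta(s)$ is a constant multiple of $s_1^2-4s_0s_2$. It vanishes when $s_1=s_2=0$. So some assumption on the singularities of $D_s$ is needed for $\Delta(s)$ to be non-zero.
\end{EXM}

\subsection{The Calabi--Yau double cover}

\begin{THM}\label{thm_cover}
Let $\Phi\colon\dD^b(Y)\to\dD^b(X)$ be fully faithful, with $\dim X=\dim Y+1$. Assume that the divisor of $s\in H^0(X,\omega_X^{-1})$ has canonical singularities. Then
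\begin{itemize}
\item[(i)] the section $\Delta(s)\in H^0(Y,\omega_Y^{-2})$ is non-zero;
\item[(ii)] if $B$ is its divisor, the pair $(Y,\frac12B)$ is Kawamata log terminal;
\item[(iii)] the double cover $\wt Y=\{w^2=\Delta(s)\}$ of $Y$, in the total space of $\omega_Y^{-1}$, has trivial canonical bundle and canonical singularities.
\end{itemize}
\end{THM}

\begin{proof}
Choose a non-empty open $U\subset Y$ with a non-zero form $\theta\in H^0(U,\omega_U)$, and put $f=j_s(\theta)$. By (\ref{eq_j}) and Proposition \ref{prop_volume},
\begin{equation}\label{eq_key}
\eta(\wh\qQ_U,\mu^*f)=\pm n!\,\theta\ne0.
\end{equation}
By Corollary \ref{cor_eta}, $f$ is not nilpotent. As $f^2=\Delta(s)\theta^2\cdot\Id$, this proves (i).

Now let $U\subset\wt Y$ be the open subset $w\ne0$. It is an \'etale double cover of $Y\setminus B$, and $\theta=w^{-1}$ is a nowhere vanishing $n$-form on it. Formula (\ref{eq_key}) holds for $f=j_s(\theta)$, and this time $f^2=\Id$. By Corollary \ref{cor_eta}, $\theta$ extends to a smooth projective compactification of $U$. In particular, it is square integrable on $U$.

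In local coordinates on $Y$, write $\Delta(s)=g\cdot(dz_1\wedge\dots\wedge dz_n)^{-2}$. Then $\theta=g^{-1/2}dz_1\wedge\dots\wedge dz_n$, so $|g|^{-1}$ is locally integrable. This is equivalent to (ii), see \cite[Proposition 3.20]{Kol2}.

By (ii), $B$ is reduced. Hence the hypersurface $\wt Y$ is normal and Gorenstein. Its canonical bundle is trivial by adjunction, and $K_{\wt Y}$ is the pull-back of $K_Y+\frac12B$. By \cite[Proposition 5.20]{KM}, $\wt Y$ is Kawamata log terminal. Being Gorenstein, it has canonical singularities.
\end{proof}

When the cover is unramified, it is again embedded into a derived category.

\begin{PROP}\label{prop_etale}
In the situation of Theorem \ref{thm_cover}, assume that $B=0$ and that $\wt Y$ and $D$ are connected. Then there is a fully faithful functor $\dD^b(\wt Y)\to\dD^b(\wh D)$.
\end{PROP}

\begin{proof}
We have $U=\wt Y$ in the second part of the previous proof. Let $\Psi$ be the functor whose kernel is the summand of $\wh\qQ_{\wt Y}$ on which the involution $\mu^*f$ acts trivially. The form $\theta$ takes opposite values at the two points $u,u'$ over $y\in Y$. Hence
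$$
\mu^*Q_y\simeq\Psi(\oO_u)\oplus\Psi(\oO_{u'}),
$$
and this is the decomposition into the eigenobjects of $\mu^*f_u$.

For $y\ne y'$, we have $\Ext^*_X(P_y,P_{y'})=0$, and $\Ext^*_X(P_y,P_{y'}\otimes\omega_X)=0$ by Serre duality. Then (\ref{eq_D}) shows that $\Ext^*_D(Q_y,Q_{y'})=0$.

By (\ref{eq_les}), (\ref{eq_j}) and Lemmas \ref{lem_iota}(iii) and \ref{lem_s_zero},
$$
\Ext^*_{\wh D}(\mu^*Q_y,\mu^*Q_y)=\Ext^*_D(Q_y,Q_y)=E_y\oplus f_uE_y.
$$
The morphism $\mu^*f$ commutes with the Atiyah class, so $f_u$ commutes with the generators $E^1_y$ of $E_y$. Thus $f_u$ is central in this algebra, and $\Psi(\oO_u)$ and $\Psi(\oO_{u'})$ are mutually orthogonal. The algebra lives in degrees $0,\dots,n$, and its degree zero part is $\CC[f_u]/(f_u^2-1)$.

We have shown that $\Ext^i(\Psi(\oO_a),\Psi(\oO_b))$ vanishes unless $a=b$ and $0\le i\le n$, and that it equals $\CC$ for $a=b$ and $i=0$. By the criterion of Bondal and Orlov \cite[Theorem 1.1]{BO}, $\Psi$ is fully faithful.
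\end{proof}

\section{\textbf{The dimension of a host}}\label{sec_hosts}

\subsection{The lower bound}

\begin{THM}\label{thm_bound}
Let $X$ be a smooth projective variety with $H^i(X,\oO_X)=0$ for $i>0$, which has an anticanonical divisor with canonical singularities. Assume that $h^0(X,\omega_X^{-1})\ge3$ or that $\dim X\in\{2,4\}$. If $X$ is a host of a non-uniruled variety $Y$ of dimension $n\ge1$, then $\dim X\ge n+2$.
\end{THM}

\begin{proof}
Suppose that $c\le1$. Any non-zero section of a negative power of $\omega_Y$ vanishes nowhere. Indeed, otherwise $K_Y$ would have negative degree on general complete intersection curves, and $Y$ would be uniruled by \cite{MM}.

The bundle $\omega_Y$ is not trivial. Otherwise the left-hand side of (\ref{eq_HH}) for $i=n$ would be non-zero. But the only possible terms on the right are $h^{n,0}(X)$ and, if $c=1$, $h^{n+1,1}(X)$, and both are equal to $h^n(X,\oO_X)=0$.

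By Corollary \ref{cor_c0} we conclude that $c=1$, and by Theorem \ref{thm_cover}(i) that $\omega_Y$ has order two. This is impossible for a curve, so $\dim X\neq2$. Fix a generator $\delta$ of $H^0(Y,\omega_Y^{-2})$ and let $\wt Y=\{w^2=\delta\}$. It is a connected \'etale double cover of $Y$. We have
$$
\Delta=q\otimes\delta,
$$
for a quadratic form $q$ on $V$, and $q(s)\neq0$ whenever $D_s$ has canonical singularities.

Rational singularities deform to rational singularities \cite{Elk}, so a general $D=D_s$ has canonical singularities. Sequence (\ref{eq_D}) and Serre duality give
\begin{equation}\label{eq_cohD}
H^0(D,\oO_D)=\CC,\qquad H^i(D,\oO_D)=0\quad\text{for }0<i<n.
\end{equation}
In particular, a general $D$ is connected and normal, hence integral.

\emph{The case $\dim X=4$.} By (\ref{eq_cohD}), the threefold $\wh D$ has $h^{2,0}=h^{3,1}=h^2(\oO_{\wh D})=0$. Proposition \ref{prop_etale} and (\ref{eq_HH}) for $i=2$ imply that $h^2(\oO_{\wt Y})=0$. As $\omega_{\wt Y}$ is trivial, $h^1(\oO_{\wt Y})=0$ as well. Hence $h^1(\oO_Y)=h^2(\oO_Y)=0$. Also $h^3(\oO_Y)=h^0(\omega_Y)=0$. Thus $\chi(\oO_Y)=1$, which contradicts $\chi(\oO_Y)=c_1(Y)c_2(Y)/24=0$.

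\emph{The case $\dim V\ge3$.} Let $G$ be an irreducible component of the quadric
$$
\{(s:z)\ |\ z^2=q(s)\}\subset\PP(V\oplus\CC).
$$
It is finite over $S$. The scheme $\zZ_G=\zZ\times_SG$ is flat over $G$ with integral general fibres, hence it is integral. Let $M\to\zZ_G$ be a projective resolution. We compute $H^n(M,\oO_M)$ in two ways.

Let $M^\circ\subset M$ be the open subset $z\ne0$. Then $(wz)^{-1}j$ is an involution of the pull-back of $\qQ$ to $\wt Y\times M^\circ$. Let $\qQ_\pm$ be its eigenobjects, and extend the class $[\qQ_+]-[\qQ_-]$ to a class $\xi\in K_0(\wt Y\times M)$. The fibre of $M$ over a general point $(s:1)\in G$ is a resolution $\wh D$ of $D_s$. On $\wt Y\times\wh D$ our involution restricts to $\mu^*j_s(w^{-1})$. By (\ref{eq_involution}) and (\ref{eq_key}), the component of $\ch_n(\xi)$ in
$$
H^0(\wt Y,\omega_{\wt Y})\otimes H^n(M,\oO_M)
$$
has a non-zero restriction to $\wt Y\times\wh D$. Therefore $H^n(M,\oO_M)\ne0$.

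On the other hand, for a general $x\in X$, let $V_x\subset V$ be the hyperplane of sections which vanish at $x$. The fibre of $\zZ_G\to X$ over $x$ is $G\cap\PP(V_x\oplus\CC)$. If $\rk q=1$, then $G$ is a hyperplane and this fibre is a projective space. If $\rk q\ge2$, then by Lemma \ref{lem_rank} below it is a quadric of rank at least three. In both cases the general fibre of $M\to X$ is a smooth connected rational variety.

By \cite[Theorem 7.1]{Kol1}, a surjective morphism of smooth projective varieties whose general fibre $\Gamma$ satisfies $H^*(\Gamma,\oO_\Gamma)=\CC$ induces an isomorphism on the cohomology of the structure sheaves. Hence $H^n(M,\oO_M)=H^n(X,\oO_X)=0$, a contradiction.
\end{proof}

\begin{LEM}\label{lem_rank}
Assume that $\dim V\ge3$ and that a general anticanonical divisor is irreducible. Let $q$ be a quadratic form on $V$ of rank at least two. Then $\rk(q|_{V_x})\ge2$ for a general $x\in X$.
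\end{LEM}

\begin{proof}
If $\ker q\ne0$, then a general $V_x$ does not contain $\ker q$. So $V_x+\ker q=V$ and $\rk(q|_{V_x})=\rk q$.

Let $q$ be non-degenerate. Its restriction to a hyperplane has rank $\dim V-2$ if the hyperplane is tangent to the quadric $q=0$, and rank $\dim V-1$ otherwise. So the statement can fail only if $\dim V=3$ and the anticanonical map $x\mapsto V_x$ takes values in the dual conic. Its image spans $\PP(V^*)$, hence it is dense in the conic. A general anticanonical divisor then contains the fibres over two distinct general points of the conic, and it is reducible.
\end{proof}

\subsection{Weak Fano hosts}

\begin{COR}\label{cor_Fano}
Let $X$ be a weak Fano manifold such that $|-K_X|$ is base point free or $\dim X\le4$. If $X$ is a host of a non-uniruled variety $Y$ of dimension $n\ge1$, then $\dim X\ge n+2$. In particular, for $n\le3$, every weak Fano host of $Y$ has dimension at least $n+2$.
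\end{COR}

\begin{proof}
We check the assumptions of Theorem \ref{thm_bound}. The higher cohomology of $\oO_X$ is zero by the Kawamata--Viehweg theorem. If $|-K_X|$ is base point free, its general member is smooth. It defines a generically finite morphism, so $h^0(\omega_X^{-1})\ge\dim X+1$. This is at least three if $\dim X\geq2$, and $h^0(\omega_{\PP^1}^{-1})=3$.

Let $2\le\dim X\le4$, and let $g\colon X\to X'$ be the anticanonical model. The variety $X'$ has Gorenstein canonical singularities, $-K_{X'}$ is ample and $K_X=g^*K_{X'}$. For such $X'$ of dimension at most four, $|-K_{X'}|$ is non-empty and the pair $(X',D')$ is purely log terminal for its general member $D'$. This is proved in \cite{Amb} for $\dim X'\le3$ and in \cite[Theorem 5.2]{Kaw1} for $\dim X'=4$.

Put $D=g^*D'$, so that $K_X+D=g^*(K_{X'}+D')$. The coefficients of the $g$-exceptional divisors in $D$ are non-negative integers less than one, hence zero. Thus $(X,D)$ is purely log terminal, and $D$ is normal with canonical singularities \cite[Theorem 5.50, Proposition 5.51]{KM}. Finally, if $\dim X=3$, then $h^0(\omega_X^{-1})=\frac12(-K_X)^3+3\ge3$ by the Riemann--Roch theorem.
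\end{proof}

\begin{COR}\label{cor_surface}
A surface which has a weak Fano host of dimension three is rational.
\end{COR}

\begin{proof}
The surface $Y$ is uniruled by Corollary \ref{cor_Fano}, so it suffices to show that $H^1(Y,\mathbb Q)=0$. Let $D$ be an anticanonical divisor with canonical singularities, and let $\nu\colon\wh D\to X$ be the map from its resolution.

The right and left adjoints $\Phi^!$ and $\Phi^*$ of $\Phi$ have kernels $\pP^\vee\otimes\omega_Y[2]$ and $\pP^\vee\otimes\omega_X[3]$. Hence $\Phi^!(\omega_X\otimes-)\simeq\omega_Y\otimes\Phi^*(-)[-1]$. Fourier--Mukai functors act on rational cohomology, compatibly with composition and preserving the parity of the degree, and $\Phi^!\Phi$ and $\Phi^*\Phi$ act as the identity, see \cite[Chapter 5]{Huy}. By (\ref{eq_D}), the functor
$$
\Phi^!\nu_*\nu^*\Phi\simeq\Phi^!\bigl(\oO_D\otimes\Phi(-)\bigr)
$$
acts on $H^*(Y,\mathbb Q)$ as multiplication by the invertible class $1+\ch(\omega_Y)$. So the odd cohomology of $Y$ embeds into that of $\wh D$. The latter is zero, as $h^1(\oO_{\wh D})=0$ by (\ref{eq_cohD}).
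\end{proof}

\subsection{Examples on the sharpness of the assumptions}

\begin{EXM}
The bound $n+2$ is attained for every $n$. Let $Y\subset\PP^{n+2}$ be a smooth intersection of two hypersurfaces of degree $n+2$. It has ample canonical bundle. The blow-up of $\PP^{n+2}$ along $Y$ is a divisor of bidegree $(n+2,1)$ in $\PP^{n+2}\times\PP^1$, so its anticanonical bundle is very ample. It is a host of $Y$ by \cite{Orl1}.
\end{EXM}

\begin{EXM}
The condition $h^0(\omega_X^{-1})\ge3$ in Theorem \ref{thm_bound} cannot be weakened. Let $Y$ be an Enriques surface and $X=\PP(\oO_Y\oplus\omega_Y)$. Then $\oO_X$ has no higher cohomology, and the direct image of $\omega_X^{-1}$ on $Y$ is $\oO_Y\oplus\omega_Y\oplus\oO_Y$. So $|-K_X|$ is a pencil. Its general member is the K3 cover of $Y$, and $q$ has rank two.
\end{EXM}

\begin{EXM}
In Corollary \ref{cor_Fano} it is not enough that $X$ be rationally connected. The blow-up of an Artin--Mumford double solid in its ten nodes is a host of an Enriques surface \cite{HT}.

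Nor can $X$ be replaced by a Fano orbifold. Let $Y\subset\PP^{n+1}$ be a smooth hypersurface of degree $d$ with $n+2<d<2n+4$. It is of general type. The square root stack of $\PP^{n+1}$ along $Y$ has dimension $n+1$ and ample anticanonical class, and its derived category contains $\dD^b(Y)$ by \cite{IU}. See \cite{KL} for more on orbifold hosts.
\end{EXM}

\end{document}
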